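\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorema}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\Tt}{\mathscr{T}}
\newcommand{\Kk}{\mathscr{K}}
\newcommand{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
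\DeclareMathOperator{\ri}{ri}

\begin{document}

\title[Invariant measures for arbitrary cones]{Invariant measures on the
transversal hull of arbitrary cone semigroups and piecewise convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\LL\subset\Z^D$ consist of the lattice points in a convex cone or, more
generally, in a finite Boolean combination of convex sets. We classify the
invariant measures on the transversal hull of $\LL$ that are Radon on a locally
closed invariant set: up to scalars, there is exactly one ergodic measure for each
quasi-orbit. No arithmetic or smoothness assumption is made. For every polyhedral
cone, the measures that are regular along the boundaries span a space whose
dimension is the number of faces. Polo Ojito, Prodan and Stoiber proved this for
linearly independent normals subject to an arithmetic condition. Without that
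condition further ergodic measures can appear, and we list them. We also decide
which of the associated Chern cocycles pair non-trivially with $K$-theory, and
show that the pairing in top degree has range $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\R^D$ be a closed convex cone with non-empty interior, and let
$\LL=C\cap\Z^D$ be its \emph{cone semigroup}. The reduced $C^*$-algebra
$\A_\LL=C^*_r(\LL)$ contains the Hamiltonians of a crystal cut in the shape of
$C$. It is the algebra of a groupoid \cite{MR,RS} whose unit space is the first of
the two hulls
\begin{equation}\label{eq:hulls}
\Xi\;:=\;\overline{\{\LL-n\,|\,n\in\LL\}},\qquad
\tilde\Xi\;:=\;\overline{\{\LL-n\,|\,n\in\Z^D\}}\setminus\{\emptyset\},
\end{equation}
with closures taken in $\{0,1\}^{\Z^D}$. Traces of observables localized at a
facet, a hinge or a corner come from invariant measures on the \emph{transversal
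hull} $\Xi$, or equivalently on $\tilde\Xi$. These measures are infinite, and
they are locally finite only on a part of the hull. We call a non-zero invariant
Borel measure a \emph{boundary measure} if it is concentrated on a locally closed
invariant set and is Radon there.

\medskip

The closest earlier result is due to Polo Ojito, Prodan and Stoiber \cite{PPS}.
They treat cones $C=\{x\,|\,v_i\cdot x\ge0,\ 1\le i\le d\}$ with linearly
independent normals that have the \emph{RCI property}, which asks subfamilies of
the normals to be either rational or completely irrational. They filter the hull
by closed invariant sets $\Xi_r$ according to the codimension of the boundary, and
consider the space $\mathfrak M(\Xi)$ spanned by the invariant Radon measures on
the layers $\Xi_r\setminus\Xi_{r-1}$. Their main theorem states that
$\dim\mathfrak M(\Xi)=2^d$ and that there is only one ergodic probability measure.
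The method goes back to the study of an irrational interface in $\Z^2$ by
De~Nittis, Gomez and Polo Ojito \cite{NGP}. Traces for irrational planar cones and
irrational half-spaces also appear in \cite{Thi,SS}. For the continuous
Wiener--Hopf algebras of cones, see \cite{MR,AJ}.

\medskip

We determine all boundary measures, for every cone and for a larger class of
shapes. Call $S\subset\Z^D$ \emph{convex} if $S=\Z^D\cap\conv S$, and
\emph{piecewise convex} if it is obtained from finitely many convex sets by
unions, intersections and complements. Besides cone semigroups, this covers concave
corners, arbitrary polyhedra, and non-saturated semigroups such as
$\{0\}\cup\{n\in\N^2\,|\,n_1n_2\ge 5\}$. The hulls \eqref{eq:hulls} make sense for
all of them. Two points lie in the same \emph{quasi-orbit} if their orbits have the
same closure. Our first main result is:

\begin{theorema}\label{thm:1}
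Let $\LL\subset\Z^D$ be non-empty and piecewise convex. Every quasi-orbit
$Q\subset\tilde\Xi$ is locally closed and carries a non-zero invariant Radon
measure $\mu_Q$, unique up to a scalar. The ergodic boundary measures are exactly
the positive multiples of the $\mu_Q$, and every boundary measure is an integral
of these.

Moreover, $Q$ determines a subspace $V\subset\R^D$ such that $\mu_Q$ is the lift of
the Haar measure of $\overline{\Z^D+V}/V$ under a proper, continuous, equivariant
map which is one-to-one over almost every point.
\end{theorema}

\noindent
The subspace $V$ gives the directions along which the boundary described by $Q$
extends. The main difficulty is to find it, since it cannot be read off from the
faces, even for a wedge. We extract it from the translations that bring a convex
set back close to itself. Some geometric hypothesis is necessary, because
uniqueness fails for general subsemigroups of $\Z^2$ (Remark~\ref{rem:sharp}).

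\medskip

Our second result counts the measures of a cone. Faces are non-empty and include
$C$ itself. We write $L_F$ for the span of a face $F$, and $\hat V$ for the
smallest rational subspace containing a subspace $V$.

\begin{theorema}\label{thm:2}
Let $\LL=C\cap\Z^D$, with $C$ a closed convex cone with non-empty interior.
\begin{enumerate}[\rm(i)]
\item If $C$ is polyhedral, each face $F$ determines a stratum
$Z_F\subset\tilde\Xi$ which carries exactly one non-zero invariant Radon measure
$\mu_F$ up to a scalar. These measures form a basis of $\mathfrak M(\Xi)$, so
\[
\dim\mathfrak M(\Xi)\;=\;\#\{\text{faces of }C\}.
\]
In particular, the dimension is $2^d$ for all linearly independent
$v_1,\dots,v_d$.
\item The measure $\mu_F$ has full support in $Z_F$ if $C\cap\hat L_F$ spans
$\hat L_F$. For the smallest face this condition is also necessary.
\item Up to scalars, there are finitely many ergodic boundary measures if and
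only if $C$ is polyhedral. For every $C$, the only invariant probability measure on
$\Xi$ is the Dirac measure at $\Z^D$.
\end{enumerate}
\end{theorema}

\noindent
Thus the dimension formula of \cite{PPS} needs no arithmetic hypothesis. What does
depend on arithmetic is whether $\mathfrak M(\Xi)$ contains all boundary measures.
Proposition~\ref{prop:list} lists the ergodic ones for any polyhedral cone, and
Remark~\ref{rem:wedge} exhibits a wedge in $\R^3$ with four faces and five of them.

\medskip

Let $Z$ be a quasi-orbit or a stratum $Z_F$, and in the second case put $V=L_F$.
The measure on $Z$ defines a trace $\Tt_Z$ on a subquotient $\I_Z$ of $\A_\LL$, and
hence Chern cocycles $\Ch_{Z,\bf w}$ indexed by tuples ${\bf w}=(w_1,\dots,w_m)$
in $\R^D$.

\begin{theorema}\label{thm:3}
The cocycle $\Ch_{Z,\bf w}$ pairs non-trivially with $K_*(\I_Z)$ if and only if
the orthogonal projections of $w_1,\dots,w_m$ onto $V$ are linearly independent.
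Suitably normalized, $\Tt_Z$ is the trace per unit volume along $V$. With this
normalization, the range of the pairing is exactly $\Z$ when $\bf w$ is an
orthonormal basis of $V$.
\end{theorema}

\noindent
For RCI cones, non-triviality for independent vectors in $V$ was proved in
\cite{PPS} by means of \cite{PPS2}. The real-space formula is also proved there,
under a Diophantine condition in the irrational case. We do not compute the
$K$-groups, nor the range of the pairings in lower degree.

Section~\ref{sec:hulls} contains the preliminaries. Theorems~\ref{thm:1}
and~\ref{thm:2} are proved in Sections~\ref{sec:convex} and~\ref{sec:cones}, and
Theorem~\ref{thm:3} in Sections~\ref{sec:chern} and~\ref{sec:trace}.

\section{Hulls and their $C^*$-algebras}\label{sec:hulls}

In this section, we fix the notation and isolate the mechanism that produces
unique invariant measures.

\smallskip

The subsets of $\Z^D$ form a compact metrizable space, in which $T_j\to T$ if, for
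each $m$, the statements $m\in T_j$ and $m\in T$ are eventually equivalent. The set
$\Xi=\{T\in\tilde\Xi\,|\,0\in T\}$ is compact and open in $\tilde\Xi$, and it meets
every orbit. Restriction therefore identifies invariant measures on $\tilde\Xi$
with measures on $\Xi$ that are invariant under the partial action, and it respects
ergodicity and local finiteness. For a cone semigroup one has $\Z^D=\LL-\LL$, so
this is the same as invariance under $\LL$. We work on $\tilde\Xi$.

For a locally closed invariant set $Z\subset\tilde\Xi$, the crossed product
$\tilde\I_Z:=C_0(Z)\rtimes\Z^D$ is a completion of $C_c(Z\times\Z^D)$, with product
and faithful conditional expectation
\[
(fg)(T,n)\;=\;\sum_{m}f(T,m)\,g(T-m,n-m),\qquad \E(f)(T)\;=\;f(T,0).
\]
Let $\I_Z$ be the full corner cut out by the indicator function of $Z\cap\Xi$. It
is a subquotient of $\A_\LL:=\I_{\tilde\Xi}$, and for a cone semigroup
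$\A_\LL\simeq C^*_r(\LL)$ by \cite{RS}; see \cite[Section 2]{PPS}. An invariant
Radon measure $\mu$ on $Z$ gives a densely defined lower semicontinuous trace
$f\mapsto\int\E(f)\,{\rm d}\mu$, which is faithful exactly when $\mu$ has full
support.

\smallskip

A subspace is \emph{rational} if it is spanned by lattice vectors. For any subspace
$V$, let $\pi_V$ be the orthogonal projection onto $V^\perp$, and put
$H_V:=\overline{\pi_V\Z^D}$. We use the theorems of Kronecker and Dirichlet in the
following form.
\begin{enumerate}
\item[(K)] The group $(\Z^D\cap\hat V)+V$ is dense in $\hat V$. The connected
components of $H_V$ are the affine spaces $\pi_V(m+\hat V)$ with $m\in\Z^D$, and
they are open in $H_V$.
\item[(D)] If $E$ is rational and $u\in E$, there are $z_j\in\Z^D\cap E$ and
$t_j\to+\infty$ with $z_j-t_ju\to0$. We call $(z_j)$ a \emph{Dirichlet sequence}
for $u$.
\end{enumerate}

The next notion is a non-compact version of the torus parametrization of regular
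model sets \cite{Sch,BLM}. Maps of this kind are also the tool used in
\cite{NGP,PPS}.

\begin{definition}\label{def:param}
Let $Z$ be a non-empty, second countable, locally compact Hausdorff $\Z^D$-space,
with the action written as $T\mapsto T-n$. We say that $Z$ is \emph{parametrized
along $V$} if there is a proper continuous map $\Gamma\colon Z\to H_V$ with
\[
\Gamma(T-n)\;=\;\Gamma(T)+\pi_Vn,
\]
such that for Haar-almost every $h$ the fibre $\Gamma^{-1}(h)$ is a single point
$\sigma(h)$. Such $h$ are called \emph{regular}.
\end{definition}

\begin{lemma}\label{lem:param}
Let $Z$ be parametrized along $V$.
\begin{enumerate}[\rm(i)]
\item For $T\in Z$ and $M\subset\Z^D$, the set $\{T-n\,|\,n\in M\}$ is relatively
compact in $Z$ if and only if $\pi_VM$ is bounded. In particular, $Z$
determines $V$.
\item Up to a scalar, $Z$ carries exactly one non-zero invariant Radon measure
$\mu_Z$. It is ergodic, and $\Gamma_*\mu_Z$ is a Haar measure.
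\item The support of $\mu_Z$ is the smallest non-empty closed invariant subset
of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equivalence in (i) holds because $\Gamma$ is continuous and proper. It
determines $V$, since $u\in V$ if and only if $\pi_V$ is bounded on a Dirichlet
sequence for $u$.

By properness, if $h$ is regular then
\begin{equation}\label{eq:regular}
\Gamma(T_j)\to h\quad\Longrightarrow\quad T_j\to\sigma(h).
\end{equation}
So $\sigma$ is continuous on an invariant conull Borel set $H'$ of regular values.
If $\nu$ is a Haar measure, $\sigma_*\nu$ is invariant and finite on compact sets.
Conversely, let $\mu$ be an invariant Radon measure. Then $\Gamma_*\mu$ is Radon and
invariant under a dense subgroup, so it equals $c\nu$. Hence $\mu$ is concentrated
on $\sigma(H')$ and equals $c\,\sigma_*\nu$. Uniqueness, applied to restrictions to
invariant Borel sets, gives ergodicity.

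Finally, a non-empty closed invariant set has closed and dense image in $H_V$. It
therefore contains $\sigma(H')$, and hence the support of $\mu_Z$.
\end{proof}

\section{Measures on the hull of piecewise convex sets}\label{sec:convex}

This section contains the proof of Theorem~\ref{thm:1}. We first parametrize the
quasi-orbit of a tuple of convex sets, and then pass to Boolean combinations.

\medskip

Let $\Kk$ be the space of convex subsets of $\Z^D$, including $\emptyset$. It is
compact, since a failure of convexity is witnessed by finitely many points. Fix
${\bf S}=(S_1,\dots,S_s)\in\Kk^s$, on which $\Z^D$ acts diagonally. With
$B_k:=\{m\in\Z^D\,|\,|m|\le k\}$, define the \emph{return sets}
\[
R_k\;:=\;\big\{n\in\Z^D\;\big|\;(S_i-n)\cap B_k=S_i\cap B_k\ \text{for all }i\big\}.
\]
They decrease with $k$ and contain $0$. Directly from the definition,
\begin{equation}\label{eq:return}
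\begin{aligned}
n+R_l&\subset R_k &&\text{if } n\in R_k \text{ and } l\ge k+|n|,\\
m+R_l&\subset S_i &&\text{if } m\in S_i \text{ and } l\ge|m|.
\end{aligned}
\end{equation}
The spans of the $R_k$ stabilize, so there are $k_0$ and a rational subspace $E$
with $\spn R_k=E$ for $k\ge k_0$. The first lemma uses the familiar fact that return
sets contain cubes of finite sums \cite{Fur}.

\begin{lemma}\label{lem:cube}
For $k\ge k_0$, some point of $R_k$ lies in the interior of $\conv R_k$ relative
to $E$.
\end{lemma}

\begin{proof}
Let $e=\dim E$, which we may assume positive. We choose $n_1,\dots,n_{2e}$ so that
all their subset sums lie in $R_k$, and so that both $n_1,\dots,n_e$ and
$n_{e+1},\dots,n_{2e}$ are bases of $E$. This can be done one vector at a time: by
\eqref{eq:return} the next vector may be any element of $R_l$ for $l$ large, and
$R_l$ spans $E$. Write
\begin{equation}\label{eq:relation}
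n_1+\dots+n_e+\sum_{a>e}c_an_a\;=\;0.
\end{equation}
Put $P=\{1,\dots,e\}\cup\{a>e\,|\,c_a\ge0\}$ and $n=\sum_{a\in P}n_a\in R_k$.
Suppose that a linear functional $\phi$ on $E$ attains its maximum over $R_k$ at
$n$. Removing or adding one summand shows that $\phi(n_a)\ge0$ for $a\in P$ and
$\phi(n_a)\le0$ for $a\notin P$. Thus $\phi$ is non-negative on every term of
\eqref{eq:relation}. It must vanish on $n_1,\dots,n_e$, so $\phi=0$. Hence no
hyperplane of $E$ supports $\conv R_k$ at $n$.
\end{proof}

A \emph{slice} of $S_i$ is a set $K=\overline{\conv}\,(S_i\cap(m+E))$ with
$m\in S_i$. Let $K^\circ$ be its interior in $m+E$. By \eqref{eq:return} and
Lemma~\ref{lem:cube}, $K^\circ$ contains a lattice point. A convex set and its
closure have the same interior, so the convexity of $S_i$ gives
\begin{equation}\label{eq:slice}
\emptyset\;\neq\;\Z^D\cap K^\circ\;\subset\;S_i.
\end{equation}
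Now define
\[
V\;:=\;\{u\in E\;|\;K+\R u=K\ \text{for every slice $K$ of every }S_i\},
\]
and abbreviate $\pi=\pi_V$ and $H=H_V$.

\begin{lemma}\label{lem:shrink}
One has $\sup_{n\in R_k}|\pi n|\to0$ as $k\to\infty$. Moreover, $E=\hat V$.
\end{lemma}

\begin{proof}
Let $K$ be a slice of $S_i$, and let $L=\{u\,|\,K+\R u=K\}\subset E$. We claim that
$y_j:=\pi_Ln_j$ is bounded for every sequence $n_j\in R_j$. Otherwise, along a
subsequence, $|y_j|\to\infty$ and $y_j/|y_j|$ tends to a unit vector
$u\in E\cap L^\perp$.

Take a lattice point $m\in K^\circ$. There are a finite set $P\subset S_i\cap K$
and an open ball $U\subset E$ around $0$ with $m+U\subset\conv P$. For large $j$ we
have $P+n_j\subset S_i\cap K$, hence $m+n_j+U\subset K$. Since $K$ is convex and
$L$-invariant,
\begin{equation}\label{eq:tube}
m+[0,1]\,y_j+U\;\subset\;K^\circ .
\end{equation}
In the limit, $m+\R_+u\subset K$. Next, let $z\in\Z^D\cap E$ and $t>0$ satisfy
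$z+tu\in U$. For large $j$ we have $y_j+z\in(1-t/|y_j|)y_j+U$. By \eqref{eq:tube},
the lattice point $m+z+n_j$ then lies in $K^\circ$, and so in $S_i$. As
$n_j\in R_j$, it follows that $m+z\in S_i$. By (D), $t$ can be arbitrarily large,
and therefore $m-\R_+u\subset K$. A closed convex set that contains a line is
invariant along it. Thus $u\in L$, a contradiction which proves the claim.

The space $V$ is the intersection of $E$ with finitely many of the spaces $L$.
Hence $\pi n_j$ is bounded for every sequence $n_j\in R_j$, and so $\pi R_k$ is
bounded for some $k$. The set $R_\infty=\bigcap_k\overline{\pi R_k}$ is then compact.
By \eqref{eq:return}, $\pi n+R_\infty\subset\overline{\pi R_k}$ for $n\in R_k$, so
$R_\infty+R_\infty\subset R_\infty$. This forces $R_\infty=\{0\}$, and the first
assertion follows by compactness.

For large $k$, the set $\pi R_k$ therefore lies in the identity component
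$\pi\hat V$ of $H$. Hence $E\subset\hat V$. The reverse inclusion holds because $E$
is rational and contains $V$.
\end{proof}

Define the \emph{window} $W_i\subset H$ as the union of the sets $\pi K$ over the
slices of $S_i$. Since $E=\hat V$, the intersection of $W_i$ with a component of $H$
is either empty or a closed convex set with non-empty interior. So, in the topology
of $H$, the window is the closure of its interior $W_i^\circ$, and its boundary
$\partial W_i$ has Haar measure zero. By \eqref{eq:slice},
\begin{equation}\label{eq:window}
\Z^D\cap\pi^{-1}(W_i^\circ)\;\subset\;S_i\;\subset\;\pi^{-1}(W_i).
\end{equation}
Lattice points may project into $\partial W_i$. The next lemma shows that every
finite part of $\bf S$ also occurs at a place where this does not happen.

\begin{lemma}\label{lem:open}
Let $O_k$ be the open set of all $h\in H$ such that, for every $i$,
\[
h+\pi m\in W_i^\circ\quad(m\in B_k\cap S_i),\qquad
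h+\pi m\notin W_i\quad(m\in B_k\setminus S_i).
\]
Then $\emptyset\ne O_k\subset\overline{\pi R_k}$. If $g\in H$ and $W_i+g=W_i$ for
all $i$, then $g=0$.
\end{lemma}

\begin{proof}
Call a pair $(i,m)$ with $m\in B_k$ \emph{bad} for $n$ if
$\pi(m+n)\in\partial W_i$. Choose $n\in R_k$ with the fewest bad pairs. For large
$l$ we have $n+R_l\subset R_k$, and by Lemma~\ref{lem:shrink} no point of $n+R_l$ has
a new bad pair. By minimality, a pair $(i,m)$ that is bad for $n$ is then bad for all
of $n+R_l$. This means that $m+n+R_l\subset K\setminus K^\circ$ for a single slice
$K$, which contradicts Lemma~\ref{lem:cube}. So $n$ has no bad pair, and
$\pi n\in O_k$ by \eqref{eq:window}.

Again by \eqref{eq:window}, every lattice point that projects into $O_k$ belongs to
$R_k$. As $\pi\Z^D$ is dense in $H$, we get $O_k\subset\overline{\pi R_k}$. A common
period $g$ of the windows satisfies $O_k+g=O_k$. For large $k$ this set is bounded
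and non-empty, so $g=0$.
\end{proof}

\begin{proposition}\label{prop:convex}
The quasi-orbit of ${\bf S}\in\Kk^s$ is open in the orbit closure $X$ of $\bf S$,
and it is parametrized along $V$.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the closure of $\{({\bf S}-n,\pi n)\,|\,n\in\Z^D\}$ in
$X\times H$, and let $Q$ be its projection to $X$. For $({\bf T},h)\in\mathcal G$,
passing to the limit in \eqref{eq:window} gives
\begin{equation}\label{eq:sandwich}
\Z^D\cap\pi^{-1}(W_i^\circ-h)\;\subset\;T_i\;\subset\;\pi^{-1}(W_i-h).
\end{equation}
Hence $\overline{\pi T_i}=W_i-h$, and $\bf T$ determines $h$ by
Lemma~\ref{lem:open}. So $\mathcal G$ is the graph of an equivariant map
$\Gamma\colon Q\to H$. Since $X$ is compact and $\mathcal G$ is closed, $\Gamma$ is
onto and preimages of compact sets are compact. By \eqref{eq:sandwich}, the fibre
over $h$ is one point unless $h$ lies in the null set
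$\bigcup_i(\partial W_i-\pi\Z^D)$.

Let $N_k$ be the clopen set of tuples in $X$ that agree with $\bf S$ on $B_k$. Its
points are limits of translates ${\bf S}-n$ with $n\in R_k$. For large $k$,
Lemma~\ref{lem:shrink} therefore gives $N_k\subset Q$ and
$\Gamma(N_k)\subset\overline{\pi R_k}$. On the other hand,
$\Gamma^{-1}(O_k)\subset N_k$ by \eqref{eq:sandwich}. As $O_k$ is open and
non-empty, every orbit in $Q$ meets $N_k$. Thus
\[
Q\;=\;\bigcup_{n\in\Z^D}(N_k+n)\qquad\text{for all large }k.
\]
This shows that $Q$ is open. It also shows that $\Gamma$ is continuous, because its
oscillation on the open sets $N_k+n$ tends to $0$ with $k$. Finally, the $N_k$ form a
neighbourhood base at $\bf S$. So $Q$ consists exactly of the points of $X$ whose
orbit closure contains $\bf S$, that is, $Q$ is the quasi-orbit of $\bf S$.
\end{proof}

A Boolean combination can be more recurrent than the tuple that defines it, so the
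tuple has to be chosen with care. The second half of the following proof adapts a
standard argument for almost automorphic systems, a class that goes back to
\cite{Vee}.

\begin{proposition}\label{prop:piecewise}
The quasi-orbit $Q$ of a piecewise convex set $S$ is open in the orbit closure $X$
of $S$, and it is parametrized along some subspace. Every element of $X$ is
piecewise convex.
\end{proposition}

\begin{proof}
A Boolean expression for $S$ defines a continuous equivariant map
$\Phi\colon\Kk^s\to\{0,1\}^{\Z^D}$ with $S$ in its image. By compactness and Zorn's
lemma, there is a closed invariant set $X'\subset\Kk^s$ which is minimal subject to
$S\in\Phi(X')$. A point of $X'$ above $S$ has dense orbit in $X'$. So $\Phi(X')=X$,
which proves the last assertion. By Proposition~\ref{prop:convex}, the set $Q'$ of
points with dense orbit in $X'$ is open and has a parametrization
$\Gamma'\colon Q'\to H_V$.

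For ${\bf T}\in X'$, we have $\Phi({\bf T})\in Q$ if and only if $S$ lies in the
image of the orbit closure of $\bf T$. By minimality, this happens if and only if
${\bf T}\in Q'$. Hence $X\setminus Q=\Phi(X'\setminus Q')$ is closed, and
$\Phi\colon Q'\to Q$ is a proper surjection.

We claim that $\Gamma'$ is constant on the fibres of this surjection. Let
$\Phi({\bf T})=\Phi({\bf T}')$ and $g=\Gamma'({\bf T}')-\Gamma'({\bf T})$. Choose
$h$ such that $h+kg$ is regular for all $k\in\Z$. Given $k$, choose $n_j$ with
$\Gamma'({\bf T}-n_j)\to h+kg$. By \eqref{eq:regular},
\[
{\bf T}-n_j\to\sigma(h+kg),\qquad {\bf T}'-n_j\to\sigma(h+(k+1)g),
\]
so these two limits have the same image under $\Phi$. All the points
$\sigma(h+kg)$ thus lie in one compact fibre. Then $h+\Z g$ is bounded, and $g=0$.

Therefore $\Gamma'=\Gamma\circ\Phi$ for an equivariant map $\Gamma\colon Q\to H_V$.
It is continuous because $\Phi\colon Q'\to Q$ is closed. The identity
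$\Gamma^{-1}(A)=\Phi(\Gamma'^{-1}(A))$ shows that it is proper and that almost all
of its fibres are single points.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:1}}]
Proposition~\ref{prop:piecewise} applies to every point of $\tilde\Xi$. Together
with Lemma~\ref{lem:param}, it gives all the statements about a single quasi-orbit,
including the ergodicity of $\mu_Q$.

Let $\mu$ be a boundary measure, Radon on the locally closed invariant set $Z$. Open
and closed invariant sets are unions of quasi-orbits, and hence so is $Z$. Fix a
countable base of $\tilde\Xi$, and let $\kappa(T)\in\{0,1\}^{\N}$ record which of
its members meet the orbit of $T$. The map $\kappa$ is Borel and invariant, and its
fibres are the quasi-orbits. If $\mu$ is ergodic, $\kappa$ is constant almost
everywhere. Then $\mu$ is an invariant Radon measure on one quasi-orbit $Q\subset Z$,
so it is a multiple of $\mu_Q$.

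In general, choose a continuous $\varphi>0$ on $Z$ with
$\int\varphi\,{\rm d}\mu=1$, and disintegrate $\varphi\mu$ along $\kappa$ into
probability measures $\lambda_Q$. Then $\mu$ is the integral of the Radon measures
$\varphi^{-1}\lambda_Q$. By uniqueness of the disintegration, almost all of them are
invariant, and hence they are multiples of the $\mu_Q$.
\end{proof}

The theorem has the following counterpart for traces.

\begin{corollary}
Let $\LL$ be non-empty and piecewise convex. Every primitive quotient of $\A_\LL$
has a smallest non-zero closed ideal. This ideal is simple and has, up to a scalar,
exactly one non-zero densely defined lower semicontinuous trace.
\end{corollary}

\begin{proof}
The statement is Morita invariant, so consider an irreducible representation
$\varrho$ of $C_0(\tilde\Xi)\rtimes\Z^D$. Its spectral measure on $\tilde\Xi$ is
ergodic, and hence concentrated on one quasi-orbit $Q$, as above. So $\varrho$
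factors through the crossed product over the closure of $Q$, and it is non-zero on
the ideal $\tilde\I_Q$.

Let $Q$ be parametrized along $V$, and put $G_0=\Z^D\cap V$. By equivariance of
$\Gamma$, every stabilizer is contained in $G_0$. Conversely, $G_0$ fixes the points
$\sigma(h)$, which are dense in $Q$. Write $\Z^D=G_0\oplus G_1$. Then $G_1$ acts
freely and minimally, and $\tilde\I_Q=C^*(G_0)\otimes(C_0(Q)\rtimes G_1)$. Thus
$\varrho(\tilde\I_Q)\simeq C_0(Q)\rtimes G_1$ is simple. A non-zero simple ideal of
a primitive algebra is contained in every non-zero closed ideal. For a free action,
the traces in question correspond to the invariant Radon measures, so
Theorem~\ref{thm:1} gives existence and uniqueness.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\Sigma\subset\{0,1\}^{\Z}$ be an infinite minimal subshift, whose points we view
as subsets of $\Z$, and let $A\in\Sigma$. Then
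$\{0\}\cup(A\times\{1\})\cup\{n\,|\,n_2\ge2\}$ is a subsemigroup of $\Z^2$. In its
hull, the sets $(A'\times\{k\})\cup\{n\,|\,n_2>k\}$ with $A'\in\Sigma$ and $k\in\Z$
form a quasi-orbit homeomorphic to $\Sigma\times\Z$. Its invariant Radon measures
correspond to the finite invariant measures of $\Sigma$. After normalization, these
can form any metrizable Choquet simplex \cite{Dow}. So Theorem~\ref{thm:1} does not
extend to all semigroups.\hfill$\blacktriangleleft$
\end{remark}

\section{Faces and quasi-orbits of a cone}\label{sec:cones}

In this section, we make the classification explicit for polyhedral cones and prove
Theorem~\ref{thm:2}.

\medskip

Let $C=\{x\,|\,v_i\cdot x\ge0,\ 1\le i\le d\}$ have non-empty interior, with one
normal for each facet, and let $\LL=C\cap\Z^D$. The normals may be linearly
dependent. For a face $F$, put
\[
I(F):=\{i\,|\,v_i\perp F\},\qquad
C_F:=\{x\,|\,v_i\cdot x\ge0\ \text{for } i\in I(F)\}.
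\]
The $v_i$ with $i\in I(F)$ span $L_F^\perp$. The relative interior $\ri F$ consists
of the $u\in L_F$ with $v_k\cdot u>0$ for all $k\notin I(F)$.

\begin{lemma}\label{lem:coord}
The functions $x_i(T):=-\inf_{m\in T}v_i\cdot m$ are continuous from $\tilde\Xi$ to
$(-\infty,+\infty]$, and $x_i(\LL-n)=v_i\cdot n$.
\end{lemma}

\begin{proof}
The formula is clear. As the orbit of $\LL$ is dense, it suffices to show that
$\LL-n_j\to T\neq\emptyset$ implies $v_i\cdot n_j\to x_i(T)$. The sequences
$v_k\cdot n_j$ are bounded below. Passing to a subsequence, we may assume that they
have limits $a_k\in(-\infty,+\infty]$. Clearly $x_i(T)\le a_i$.

Let $(z_l)$ be a Dirichlet sequence for a point in the relative interior of the
$i$-th facet. Then $v_i\cdot z_l\to0$, and $v_k\cdot z_l\to+\infty$ for $k\ne i$. If
$m\in\Z^D$ and $v_i\cdot m+a_i>0$, then $m+z_l\in T$ for large $l$, so
$x_i(T)\ge-v_i\cdot m$. This gives $x_i(T)=a_i$, unless $a_i$ is finite and
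$v_i\cdot\Z^D$ is discrete. In that case $v_i\cdot n_j=a_i$ and $v_i\cdot z_l=0$
eventually, and the same argument applies to an $m$ with $v_i\cdot m=-a_i$.
\end{proof}

Define the strata and the filtration by
\[
Z_F:=\big\{T\in\tilde\Xi\;\big|\;\{i\,|\,x_i(T)<\infty\}=I(F)\big\},\qquad
\Xi_r:=\Xi\cap\bigcup_{\operatorname{codim}F\le r}Z_F .
\]
For the cones of \cite{PPS}, this is the filtration used there. As in the
introduction, $\mathfrak M(\Xi)$ is the span of the invariant Radon measures on the
layers $\Xi_r\setminus\Xi_{r-1}$, extended by zero, where $\Xi_{-1}=\emptyset$.

\begin{proposition}\label{prop:strata}
The $Z_F$ partition $\tilde\Xi$ into non-empty, locally closed, invariant sets. Each
$\Xi_r$ is closed, and each stratum is relatively open in the union of the strata of
the same codimension. Moreover, $Z_F$ is parametrized along $L_F$.
\end{proposition}

\begin{proof}
Let $T=\lim(\LL-n_j)\in\tilde\Xi$ and $I=\{i\,|\,x_i(T)<\infty\}$. By
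Lemma~\ref{lem:coord}, $n_j$ stays at bounded distance from its projection $u_j$
onto $\bigcap_{i\in I}v_i^\perp$. For large $j$ we get $v_k\cdot u_j>0$ for all
$k\notin I$. Thus $u_j\in\ri F$ for a face with $I(F)=I$, and $T\in Z_F$.
Conversely, let $(z_j)$ be a Dirichlet sequence for a point of $\ri F$. A limit point
of $\LL-z_j$ contains the lattice points in the interior of $C$, so it is non-empty,
and it lies in $Z_F$. The set $\bigcup_{F'\subset F}Z_{F'}$ is defined by
$x_i<\infty$ for $i\in I(F)$, so it is open. This gives the topological assertions.

Put $L=L_F$. For $T=\lim(\LL-n_j)\in Z_F$, let $\Gamma_F(T):=\lim\pi_Ln_j\in H_L$.
This is the unique $h\in L^\perp$ with $v_i\cdot h=x_i(T)$ for $i\in I(F)$, so
$\Gamma_F$ is well defined, continuous and equivariant. Also,
\begin{equation}\label{eq:limit}
T\;=\;\lim_j\;\Z^D\cap(C_F-n_j).
\end{equation}
Suppose that $\Gamma_F(T_j)$ is bounded. By \eqref{eq:limit}, all $T_j$ contain a
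fixed lattice point deep inside $C$. Their limit points are therefore non-empty, and
lie in $Z_F$ by Lemma~\ref{lem:coord}. So $\Gamma_F$ is proper. Its image is closed
and dense, hence all of $H_L$.

Call $h\in H_L$ \emph{generic} if $v_i\cdot h\notin v_i\cdot\Z^D$ for each
$i\in I(F)$ with $v_i\not\perp\hat L$. These $v_i$ are non-constant on every
component of $H_L$, so almost every $h$ is generic. The other $v_i$ with
$i\in I(F)$ are constant on components. For them, $\pi_Ln_j\to h$ implies
$v_i\cdot n_j=v_i\cdot h$ eventually. By \eqref{eq:limit}, the fibre over a generic
$h$ is the single point $\sigma(h)=\Z^D\cap(C_F-h)$.
\end{proof}

We now list the quasi-orbits inside a stratum. For $J\subset I(F)$, put
\[
E_J:=\spn\{n\in\Z^D\,|\,v_i\cdot n=0\ \text{for }i\in J\}.
\]
Let $\mathcal V_F$ be the finite set of those subspaces $L_F\cap E_J$ that meet
$\ri F$. For any subspace $V\subset L_F$, fix $g_V\in\hat V$ such that
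$v_i\cdot g_V\notin v_i\cdot\Z^D$ whenever $i\in I(F)$ and $v_i\not\perp\hat V$.
Almost every point of $\hat V$ qualifies. Set
\[
S_{F,V}\;:=\;\Z^D\cap(C_F-g_V).
\]

\begin{proposition}\label{prop:list}
The quasi-orbits in $Z_F$ are exactly those of the sets $S_{F,V}$ with
$V\in\mathcal V_F$. More precisely, if a quasi-orbit $Q\subset Z_F$ is parametrized
along $V$, then $V\in\mathcal V_F$, $V=L_F\cap\hat V$ and $S_{F,V}\in Q$.
\end{proposition}

\begin{proof}
Put $L=L_F$, and first let $V\in\mathcal V_F$. By (K), there are
$n_j\in\Z^D\cap\hat V$ with $\pi_Vn_j\to\pi_Vg_V$. We add sufficiently late terms of
a Dirichlet sequence in $\hat V$ for a point of $V\cap\ri F$, so that also
$v_k\cdot n_j\to+\infty$ for $k\notin I(F)$. Then $\LL-n_j\to S_{F,V}$ by the choice
of $g_V$. So $S_{F,V}\in Z_F$.

Now let $Q\subset Z_F$ be a quasi-orbit, parametrized along $V$. Relatively compact
subsets of $Q$ are relatively compact in $Z_F$, so $V\subset L$ by
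Lemma~\ref{lem:param}(i) and (D). By continuity of the parametrization,
\begin{equation}\label{eq:rec}
S\in Q,\quad S-z_j\to S\qquad\Longrightarrow\qquad\pi_Vz_j\to0 .
\end{equation}
Take $S=\lim(\LL-n_j)\in Q$ and $h=\Gamma_F(S)$. We may assume that each sequence
$v_i\cdot n_j$ with $i\in I(F)$ is either non-increasing or strictly increasing. By
\eqref{eq:limit}, $S$ is defined by the inequalities $v_i\cdot(m+h)\ge0$ for indices
of the first kind and $v_i\cdot(m+h)>0$ for those of the second kind. Put
$z_j=n_j-n_{j+1}$. Then $v_i\cdot z_j$ tends to $0$, and it is non-negative in the
first case and negative in the second. So each inequality eventually has the same
truth value at $m+z_j$ as at $m$, and $S-z_j\to S$. By \eqref{eq:rec} and (K),
$z_j\in\hat V$ for large $j$. After translating $S$ and dropping initial terms, we
may therefore assume that all $n_j$ lie in $\hat V$.

Let $J=\{i\in I(F)\,|\,v_i\perp\hat V\}$. For $i\in J$, the inequality defining $S$
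now reads $v_i\cdot m\ge0$. Moreover, $h=\pi_Lh'$ for some $h'\in\hat V$. Choose
$y_j\in\Z^D\cap\hat V$ with $\pi_Vy_j\to\pi_V(g_V-h')$. Then $S-y_j\to S_{F,V}$, and
the limit lies in $Q$ by Lemma~\ref{lem:param}(i).

It remains to identify $V$. Clearly $V\subset L\cap\hat V\subset L\cap E_J$. Let
$u\in L\cap E_J$, and let $(z'_j)$ be a Dirichlet sequence for $u$ in $E_J$. Then
$v_i\cdot z'_j=0$ for $i\in J$. For $i\in I(F)\setminus J$ we have
$v_i\cdot z'_j\to0$, and the hyperplane $v_i\cdot(x+g_V)=0$ contains no lattice
point. Hence $S_{F,V}-z'_j\to S_{F,V}$, and \eqref{eq:rec} gives $u\in V$. Thus
$V=L\cap\hat V=L\cap E_J$. Finally, $n_j\in\hat V$ and $\pi_Ln_j$ is bounded, so
$\pi_Vn_j$ is bounded too. It follows that $n_j-\pi_Vn_j\in V\cap\ri F$ for
large $j$.
\end{proof}

\begin{remark}
The list has at most $\sum_F2^{|I(F)|}$ entries, which is $3^d$ for independent
normals. Repetitions can be detected as follows. Let $J^*$ be the set of $i\in I(F)$
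such that $v_i\cdot(m+g_V)=0$ for some $m\in S_{F,V}$. Then $S_{F,V}-z_j\to S_{F,V}$
if and only if $\pi_{L_F}z_j\to0$ and eventually $v_i\cdot z_j\ge0$ for $i\in J^*$.
So the space $E$ that Section~\ref{sec:convex} attaches to $S_{F,V}$ is
\[
\spn\{n\in\Z^D\;|\;|\pi_{L_F}n|<\epsilon,\ v_i\cdot n\ge0\ \text{for }i\in J^*\}
\]
for small $\epsilon$. By Lemma~\ref{lem:shrink} and Proposition~\ref{prop:list}, two
members of $\mathcal V_F$ give the same quasi-orbit exactly when these spaces
agree.\hfill$\blacktriangleleft$
\end{remark}

\begin{proof}[{\bf Proof of Theorem \ref{thm:2}}]
(i) By Proposition~\ref{prop:strata} and Lemma~\ref{lem:param}, each $Z_F$ carries
exactly one non-zero invariant Radon measure up to a scalar. Each layer is a disjoint
union of relatively open sets $\Xi\cap Z_F$, so these measures form a basis of
$\mathfrak M(\Xi)$. Independent normals give $2^d$ faces.

(ii) Put $L=L_F$. If $C\cap\hat L$ spans $\hat L$, then $C_F\cap\pi_L\hat L$ is a
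cone with non-empty interior in $\pi_L\hat L$. It contains generic points $h_j\to0$,
and for these $\sigma(h_j)\to\Z^D\cap C_F$. By properness the limit lies in $Z_F$,
and hence in the support of $\mu_F$. Its orbit is dense in $Z_F$ by
\eqref{eq:limit}, so the support is full.

Conversely, let $F$ be the smallest face, so that $C_F=C$ and $\LL\in Z_F$. If the
support is full, then $\LL=\lim\sigma(h_j)$ with generic $h_j\to0$. For large $j$ we
have $h_j\in\hat L$ and $0\in\sigma(h_j)$, that is, $h_j\in C\cap\hat L$. Genericity
gives $v_i\cdot h_j>0$ whenever $v_i\not\perp\hat L$. So $h_j$ is an interior point
of $C\cap\hat L$ relative to $\hat L$.

(iii) A polyhedral cone has finitely many quasi-orbits by
Proposition~\ref{prop:list}. Any $C$ is the intersection of its tangent half-spaces,
namely those that support it at a point with a unique supporting hyperplane
\cite[Theorem 18.8]{Roc}. If $C$ is not polyhedral, there are thus infinitely many
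of them. Let $P$ be one, tangent at $u$, with interior $P^\circ$. The convex sets
$C-tu$ increase with $t$, and their union is dense in $P$. If $(z_j)$ is a Dirichlet
sequence for $u$, a limit point $T_P$ of $\LL-z_j$ therefore satisfies
$\Z^D\cap P^\circ\subset T_P\subset P$. Hence $T_P$, and every set in its orbit
closure, is stable under addition of $\Z^D\cap P^\circ$. For $P'\ne P$, the set
$T_{P'}$ is not stable under addition of a lattice vector in $P^\circ\setminus P'$.
So the $T_P$ lie in distinct quasi-orbits, and Theorem~\ref{thm:1} gives infinitely
many ergodic boundary measures.

Finally, let $l$ be a lattice point in the interior of $C$. Every element of $\Xi$
contains $\LL$, so every element of $\Xi-kl\subset\Xi$ contains $\LL-kl$. Thus
$\bigcap_{k\in\N}(\Xi-kl)=\{\Z^D\}$. An invariant probability measure gives mass one
to each $\Xi-kl$, and hence to $\{\Z^D\}$.
\end{proof}

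\begin{remark}\label{rem:wedge}
The condition in Theorem~\ref{thm:2}(ii) holds if $\hat L_F=L_F$ or $\hat L_F=\R^D$,
which are the rational and the completely irrational case. When it holds, $Z_F$ is a
single quasi-orbit by Lemma~\ref{lem:param}(iii). For an example where it fails,
take $\alpha$ irrational and
\[
v_1=(1,0,\alpha),\qquad v_2=(0,1,-\alpha).
\]
The edge of this wedge is $F=\R(-\alpha,\alpha,1)$. Here
$\hat L_F=(v_1+v_2)^\perp$ and $C\cap\hat L_F=F$. Choose $m\in\Z^3$ with
$v_1\cdot m=-v_2\cdot m\in(0,\frac12)$. A non-zero $n\in\LL$ has
$(v_1+v_2)\cdot n\ge1$, so one of $n\pm m$ lies in $\LL$, whereas $\pm m\notin\LL$.
Hence $\LL$ is an isolated point of its hull, and $\A_\LL$ contains the compact
operators on $\ell^2(\LL)$, although the wedge has no corner.

The measure $\mu_F$ has no atoms, so its trace vanishes on the compact operators. The
counting measure on the orbit of $\LL$ is a further ergodic boundary measure. Since
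$\mathcal V_F=\{F,\{0\}\}$ and the other three faces satisfy the condition, there are
exactly five. The definition of RCI in \cite{PPS} mentions only proper subfamilies of
the normals, and this wedge satisfies it in that form. The faithfulness statement in
\cite[Theorem 2]{PPS} should therefore be read with the dichotomy imposed on the full
family as well, as it is in the proofs there.\hfill$\blacktriangleleft$
\end{remark}

\section{Chern numbers along a boundary}\label{sec:chern}

Here we prove the statements of Theorem~\ref{thm:3} about Chern cocycles, by reducing
them to a compact dynamical system of rank $\dim V$.

\medskip

Let $Z\subset\tilde\Xi$ be a locally closed invariant set, parametrized along $V$ by
$\Gamma$. Put $\pi=\pi_V$ and $q=\dim V$. Choose a coordinate subspace $M$ with
$\R^D=M\oplus V$, and let $\theta$ be the projection onto $V$ along $M$. With
$G=\Z^D\cap M$, the group $\Lambda=\theta\Z^D\simeq\Z^D/G$ is a lattice in $V$. We
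denote its covolume by $|\Lambda|$, with $|\Lambda|=1$ if $q=0$.

The map $\pi$ sends $G$ isomorphically onto a lattice in $V^\perp$. So $G$ acts
freely, properly and cocompactly on $H_V$, and hence on $Z$. Thus $Z\to Z/G$ is a
local homeomorphism onto a compact Hausdorff space with a base of clopen sets.
Patching local sections over a finite clopen partition, we obtain a compact open set
$Y\subset Z$ that meets every $G$-orbit exactly once. We normalize the measure and
define the trace by
\begin{equation}\label{eq:normal}
\mu_Z(Y)\;=\;|\Lambda|^{-1},\qquad \Tt_Z(f)\;:=\;\int_Z\E(f)\,{\rm d}\mu_Z .
\end{equation}
Proposition~\ref{prop:real} will show that this does not depend on the choices made.

With $(\nabla_wf)(T,n):=-{\rm i}\,(w\cdot n)f(T,n)$, the Chern cocycles are
\begin{equation}\label{eq:chern}
\Ch_{Z,\bf w}(f_0,\dots,f_m)\;:=\;\sum_{\rho\in S_m}(-1)^\rho\,
\Tt_Z\big(f_0\nabla_{w_{\rho(1)}}f_1\cdots\nabla_{w_{\rho(m)}}f_m\big).
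\end{equation}
Their domain consists of the functions that decay rapidly in $n$, uniformly in $T$,
and lie in the corner of some compact open subset of $Z$. This is a dense subalgebra
of $\tilde\I_Z$, stable under holomorphic functional calculus. Commuting derivations
and an invariant trace make \eqref{eq:chern} a cyclic cocycle \cite{Con}, so it pairs
with $K_m(\tilde\I_Z)\simeq K_m(\I_Z)$. We use the usual constants, which depend only
on $m$ and make the top cocycle of $C(\T^m)$ pair to $\pm1$ with the Bott class.

We need the following index theorem, due to Prodan, Leung and Bellissard \cite{PLB}
for even $q$ and to Prodan and Schulz-Baldes \cite{PS} for odd $q$. \emph{Let $\Z^q$
act on a compact metrizable space $Y$ with an ergodic invariant probability measure.
Then the Chern cocycle of $C(Y)\rtimes\Z^q$ formed with the $q$ coordinate derivations
has integer pairings with $K$-theory.}

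\begin{proposition}\label{prop:chern}
The pairing of $\Ch_{Z,\bf w}$ with $K_m(\I_Z)$ is non-zero if and only if the
orthogonal projections of $w_1,\dots,w_m$ onto $V$ are linearly independent. If
$\bf w$ is an orthonormal basis of $V$, its range is $\Z$.
\end{proposition}

\begin{proof}
The corner $\mathfrak B$ of $\tilde\I_Z$ defined by $Y$ is full, so we may compute the
pairing on $K_m(\mathfrak B)$. The map $(T,n)\mapsto(T,\theta n)$ identifies the
groupoid $\{(T,n)\,|\,T,\,T-n\in Y\}$ with the transformation groupoid of $\Lambda$
acting on $Y\simeq Z/G$. Hence $\mathfrak B\simeq C(Y)\rtimes\Lambda$, and
$|\Lambda|\,\mu_Z|_Y$ is an ergodic invariant probability measure.

We first show that replacing $n$ by $\theta n$ in the definition of $\nabla_w$ does
not change the pairing. We use Connes' $2\times2$ matrix trick. The function
$\beta=(1-\theta)\circ\Gamma$ is continuous and bounded on $Y$, and
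$\beta(T-n)-\beta(T)=n-\theta n$. For $a,b\in\{1,2\}$, put
\[
c_{ab}(T,n)\;=\;n+\delta_{a,2}\,\beta(T)-\delta_{b,2}\,\beta(T-n).
\]
Then $c_{ab}(T,n)+c_{bb'}(T-n,n')=c_{ab'}(T,n+n')$ and $c_{aa}(T,0)=0$. Multiplying
the entry $(a,b)$ by $-{\rm i}\,w\cdot c_{ab}$ therefore defines commuting derivations
of the rapidly decaying elements of $M_2(\mathfrak B)$, and the trace is invariant.
Formula \eqref{eq:chern} gives a cyclic cocycle on this algebra. Since $c_{11}=n$ and
$c_{22}=\theta n$, its restrictions to the two diagonal corners are the original and
the modified cocycle. The two corner embeddings induce the same map in $K$-theory,
which proves the claim.

Let $\lambda_1,\dots,\lambda_q$ be a basis of $\Lambda$, with coordinate derivations
$\partial_1,\dots,\partial_q$. The modified derivations are
$\sum_a(w\cdot\lambda_a)\partial_a$. So the modified cocycle equals
\[
\frac1{|\Lambda|}\sum_{P\subset\{1,\dots,q\},\ |P|=m}
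\det\big(w_b\cdot\lambda_a\big)_{b\le m,\,a\in P}\;\Ch_P ,
\]
where $\Ch_P$ is formed with $(\partial_a)_{a\in P}$ and the probability measure. If
the projections of the $w_b$ onto $V$ are dependent, all the minors vanish. Otherwise
the minor of some $P$ is non-zero. Pull back the Bott class of $\T^P$ to
$C(\T^q)=C^*(\Lambda)\subset\mathfrak B$, using the unit if $m=0$. This class pairs
to $\pm1$ with $\Ch_P$, and to $0$ with the other terms, because $\partial_a$
annihilates its representative for $a\notin P$. So the pairing is non-zero.

For an orthonormal basis of $V$ there is only one minor, equal to $\pm|\Lambda|$. The
range is contained in $\Z$ by the index theorem, and it contains $\pm1$ by the last
paragraph. If $q=0$, then $Y$ is a point and the statement is immediate.
\end{proof}

\section{On the trace per unit volume}\label{sec:trace}

It remains to identify the normalization \eqref{eq:normal} in real space. Each
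$T\in Z$ gives a representation $\varrho_T$ of $\I_Z$ on $\ell^2(T)$, with
$\langle n|\varrho_T(f)|n'\rangle=f(T-n,n'-n)$. For the smallest face of a polyhedral
cone and $T=\LL$, this is the representation on $\ell^2(\LL)$ considered in
\cite[Section 5]{PPS}. As for model sets \cite{Sch}, uniqueness of the invariant
measure forces the averages to converge, so no Diophantine estimate is needed. Let
$\omega_q$ be the volume of the unit ball of $V$, with $\omega_0=1$.

\begin{proposition}\label{prop:real}
For every $T\in Z$ and every $f\in\I_Z$ with $\E(f)\in L^1(\mu_Z)$,
\[
\Tt_Z(f)\;=\;\lim_{r\to\infty}\ \lim_{t\to\infty}\ \frac1{\omega_qt^q}
\sum_{\substack{n\in T\\ |\pi n|\le r,\ |n-\pi n|\le t}}
\langle n|\varrho_T(f)|n\rangle .
\]
\end{proposition}

\begin{proof}
Consider the measures
\[
\mu_t\;=\;\frac1{\omega_qt^q}\sum_{n\in\Z^D,\ |n-\pi n|\le t}\delta_{T-n}.
\]
If $T-n$ lies in a given compact subset of $Z$, then $|\pi n|$ is bounded. There are
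$O(t^q)$ such lattice points with $|n-\pi n|\le t$, and $o(t^q)$ for which
$|n-\pi n|$ is within a fixed distance of $t$. So the $\mu_t$ with $t\ge1$ are
uniformly bounded on compact sets, and every vague limit point as $t\to\infty$ is
invariant. By Lemma~\ref{lem:param}, it is a multiple of $\mu_Z$.

For each $\lambda\in\Lambda$, there is exactly one $n$ with $\theta n=\lambda$ and
$T-n\in Y$. For these $n$, the difference $\lambda-(n-\pi n)=\theta\pi n$ is
uniformly bounded. Counting the points of $\Lambda$ in a ball gives
$\mu_t(Y)\to|\Lambda|^{-1}$. As $Y$ is compact and open, it follows that
$\mu_t\to\mu_Z$ vaguely.

The average in the statement is the $\mu_t$-integral of $\E(f)$ over the compact set
$\{T'\,|\,|\Gamma(T')-\Gamma(T)|\le r\}$. The boundary of this set is $\mu_Z$-null,
because the boundary of a ball relative to $H_V$ has Haar measure zero. So the inner
limit is the $\mu_Z$-integral over the same set. Dominated convergence as
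$r\to\infty$ finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:3}}]
Quasi-orbits and strata are parametrized by Propositions~\ref{prop:piecewise}
and~\ref{prop:strata}. Propositions~\ref{prop:chern} and~\ref{prop:real} therefore
apply to both.
\end{proof}

\end{document}
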